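# Exact convergence rates at all temperatures for the mean-field Heisenberg and O(d) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order of the error in the limit theorems for the total spin of the mean-field O(d) model, as a function of both the number of spins and the temperature. The bounds are two-sided, hold in total variation, and are uniform through the critical window and down to zero temperature. At high temperature the true rate is $1/n$, rather than the $n^{-1/2}$ suggested by Kirkpatrick and Meckes. We also obtain the exact leading constants, expansions to every order, and a quartic approximation valid at all temperatures.

## 1. The model and previous results

Let $d\ge2$ and let $\mu$ be the uniform probability measure on $\mathbb S^{d-1}$. Put $S_n=\sigma_1+\dots+\sigma_n$ and $M_n=S_n/n$. The Gibbs measure is
$$Z_n(\beta)^{-1}\exp\big(\beta|S_n|^2/2n\big)\,d\mu^{\otimes n},\qquad \beta\ge0 .$$
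The critical point is $\beta=d$, and the Heisenberg model is $d=3$.

The best results I know are the following. References other than [KM] are cited from memory.

* **Kirkpatrick and Meckes [KM]** treat $d=3$.
  * For $\beta<3$ they obtain $O(n^{-1/2}\log n)$ for smooth test functions, which they call "probably sharp, up to the logarithmic factor", and $O(n^{-1/4})$ in Wasserstein distance.
  * For $\beta=3$ they state $O(n^{-1/2}\log n)$ for smooth test functions.
  * For $\beta>3$ they obtain $O((\log n/n)^{1/4})$ in bounded-Lipschitz distance.
* **Kirkpatrick and Nawaz [KN]** extend these limit theorems to general $d$, with rates no better than $n^{-1/2}$.
* For fixed $\beta>d$, **Shao and Zhang [SZ]** ($d=3$) and **Thành and Tu [TT]** (general $d$) prove $O(n^{-1/2})$ in Kolmogorov distance. Thành and Tu also treat Wasserstein distance and, in later work, non-uniform Berry–Esseen bounds.
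* For $\beta=d$, **Garoni, Perez and Zhou [GPZ]** prove $O(n^{-1/2})$ in Wasserstein distance for the vector $n^{-3/4}S_n$.

These are all upper bounds at a fixed temperature. For the scalar Curie–Weiss model, Eichelsbacher and Löwe [EL] give upper bounds with $n$-dependent temperatures.

**What is new.**

1. For $\beta<d$ the rate improves from $n^{-1/2}$ to the optimal $n^{-1}$.
2. In all three regimes the bounds hold in exponentially weighted total variation, with matching lower bounds and exact constants. For $\beta\ge d$ this shows that the known exponent $1/2$ is optimal. Adding correction terms gives errors smaller than any prescribed power of $n$.
3. The sharp dependence on $\beta\in[0,\infty)$ is determined, so $\beta$ may depend arbitrarily on $n$. Just above the critical point, $d=2$ behaves differently from $d\ge3$.
4. We obtain Cramér-type tail estimates, a quartic approximation, and a formula for $Z_n(\beta)$, all uniform in $\beta$.

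**Credit for the method.** We use exponential tilting and the saddlepoint method of Esscher, Cramér and Daniels [D], followed by Laplace's method, in the spirit of Martin-Löf [ML]. The saddlepoint formula for random flights is classical, and uniform saddlepoint approximations are studied by Jensen [J]. I do not claim that formula as new. The version needed here, valid to all orders with coefficients smooth up to the boundary, is proved in Section 4.

## 2. Results

Define
$$F(k)=\int e^{k\sigma\cdot e_1}d\mu,\qquad g=F'/F,\qquad \kappa=g^{-1}:[0,1)\to[0,\infty).$$
For $d=3$, $g(k)=\coth k-1/k$. For $y=r^2\in[0,1)$ put
$$J(y)=r\kappa(r)-\log F(\kappa(r)),\qquad A(y)=\big[\kappa'(r)(\kappa(r)/r)^{d-1}\big]^{1/2}.$$
Also put
$$\alpha=\frac{d-1}2,\qquad a=\frac{d^2}{4(d+2)},\qquad b=\frac{d^3(d+8)}{6(d+2)^2(d+4)}.$$

By Lemma 1 below, $\Psi_\beta(y)=J(y)-\beta y/2$ has a unique minimizer $y_\beta\in[0,1)$, which is positive exactly when $\beta>d$. For $\beta>d$ let
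$$s=(nJ''(y_\beta))^{-1/2},\qquad L=y_\beta/s .$$
We study
$$W_n=\sqrt{\tfrac{d-\beta}{n}}\,S_n\quad(\beta<d),\qquad X_n=n^{-3/4}S_n,\qquad V_n=\frac{|M_n|^2-y_\beta}{s}\quad(\beta>d).$$
For $d=3$, $W_n$ is the subcritical variable of [KM], and $V_n$ is their supercritical variable divided by its limiting standard deviation.

Let $\mathcal N_j$ be a standard Gaussian vector in $\mathbb R^j$, with density $\gamma_j$, and let $\Phi$ be the standard normal distribution function. Let $X^{(\lambda)}$ have density
$$q_\lambda(z)\propto\exp\big(\lambda|z|^2/2-a|z|^4\big),\qquad z\in\mathbb R^d.$$

**Distances.** Write $\|f\|_\ell=\int e^{\ell|z|}|f(z)|\,dz$. For a class $\mathcal H$ of test functions, write
$$\|f\|_{\mathcal H}=\sup_{h\in\mathcal H}\Big|\int hf\Big|,\qquad \Delta(X,Y)=\sup_{h\in\mathcal H}|\mathbb Eh(X)-\mathbb Eh(Y)|.$$
Call $\Delta$ *admissible* if there is $\ell\ge0$ such that, whenever $\int f=0$ and $\|f\|_\ell<\infty$:

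* **(A1)** $\|f\|_{\mathcal H}\le C\|f\|_\ell$;
* **(A2)** $|\int\chi f|\le C_\chi\|f\|_{\mathcal H}$ for each $\chi\in C_c^\infty$.

The total variation, Kolmogorov and bounded-Lipschitz distances are admissible with $\ell=0$. For Kolmogorov distance, (A2) is integration by parts. Also admissible are the Wasserstein-1 distance, the smooth distances of [KM], and the non-uniform distance $\sup_t e^{\ell|t|}|\mathbb P(X\le t)-\mathbb P(Y\le t)|$.

**Convention.** Throughout, $n\ge n_0$. All constants, including $n_0$ and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$, the distance, and the fixed parameters $K,m,\ell$. **They never depend on $n$ or $\beta$.**

**Theorem 1 (exact rates).** Let $\Delta$ be admissible.

(a) For all $0\le\beta<d$,
$$\Delta(W_n,\mathcal N_d)\asymp\min\Big\{1,\frac1{n(d-\beta)^2}\Big\}.$$

(b) For $\beta=d+\lambda/\sqrt n$ with $|\lambda|\le K$,
$$\Delta(X_n,X^{(\lambda)})\asymp n^{-1/2}.$$

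(c) For $d\ge3$ and all $\beta>d$,
$$\Delta(V_n,\mathcal N_1)\asymp\min\Big\{1,\frac{\beta}{\sqrt n\,(\beta-d)}\Big\}.$$
For $d=2$, all $\beta>2$, and $\Delta$ admissible with $\ell=0$,
$$\Delta(V_n,\mathcal N_1)\asymp n^{-1/2}+\Phi(-L).$$

For $\beta>d$ define, with all derivatives evaluated at $y_\beta$,
$$\nu_0=\frac{(\log A)'}{\sqrt{J''}},\qquad \nu_1=\nu_0+\frac{d-2}{2y_\beta\sqrt{J''}},\qquad \nu_3=\frac{J'''}{6(J'')^{3/2}}.$$
In the three regimes of Theorem 1, for every $d\ge2$, use the following notation.

$$\begin{array}{c|c|c|c|c|c}
&f=\text{density of}&q&\eta&Q_1(z)&p\\ \hline
\text{(a)}&W_n&\gamma_d&\dfrac1{n(d-\beta)^2}&\frac{d(d-\beta)}2|z|^2-a|z|^4&4\\
\text{(b)}&X_n&q_\lambda&n^{-1/2}&\frac d2|z|^2-b|z|^6&6\\
\text{(c)}&V_n&\gamma_1&\dfrac{\beta}{\sqrt n(\beta-d)}&(1-\frac d\beta)(\nu_1z-\nu_3z^3)&3
\end{array}$$

**Theorem 2 (expansions, constants and tails).**

(i) There are polynomials $P_j$ with $\int qP_j=0$ and $P_1=Q_1-\int qQ_1$ such that, for every $m\ge2$ and $\ell\ge0$,
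$$\Big\|f-q\Big(1+\sum_{j=1}^{m-1}\eta^jP_j\Big)\Big\|_\ell\le C\eta^m. \tag{1}$$
Each $P_j$ depends only on $d$ and $\beta$ (on $d$ and $\lambda$ in regime (b)), and its degree and coefficients are bounded uniformly in $\beta$ or $\lambda$.

(ii) For every admissible distance,
$$\|f-q\|_{\mathcal H}=\eta\|qP_1\|_{\mathcal H}+O(\eta^2),\qquad \|qP_1\|_{\mathcal H}>0.$$

(iii) Let $T$ be $|W_n|$, $|X_n|$ or $V_n$, and let $T_\infty$ be $|\mathcal N_d|$, $|X^{(\lambda)}|$ or $\mathcal N_1$, respectively. There is $\eta_0>0$ such that, for $\eta\le\eta_0$ and $0\le t\le\eta^{-1/p}$,
$$\frac{\mathbb P(T>t)}{\mathbb P(T_\infty>t)}=1+O\big(\eta(1+t^p)\big).$$

For the Heisenberg model at fixed $\beta$, part (ii) gives the following limits, where $X=X^{(0)}$:
$$\begin{aligned}
\beta<3:&\quad n\,\Delta_{TV}\to\frac{\mathbb E\big|\tfrac{3(3-\beta)}2(|\mathcal N_3|^2-3)-\tfrac9{20}(|\mathcal N_3|^4-15)\big|}{2(3-\beta)^2},\\
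\beta=3:&\quad \sqrt n\,\Delta_{TV}\to\tfrac12\mathbb E\big|\tfrac32(|X|^2-\mathbb E|X|^2)-\tfrac{99}{350}(|X|^6-\mathbb E|X|^6)\big|,\\
\beta>3:&\quad \sqrt n\,\Delta_{TV}\to\tfrac12\mathbb E\big|\nu_1\mathcal N_1-\nu_3\mathcal N_1^3\big|.
\end{aligned}$$

**Theorem 3 (one approximation for all temperatures).** Put
$$U_\beta(y)=\tfrac12(d-\beta)_+\,y+\tfrac12J''(y_\beta)(y-y_\beta)^2,\qquad \tau=\frac1{\sqrt n+n(d-\beta)_+}.$$
Let $Y_{n,\beta}$ have density proportional to $e^{-nU_\beta(|x|^2)}$ on $\mathbb R^d$. Then, for all $\beta\ge0$,
$$\Delta_{TV}(M_n,Y_{n,\beta})\asymp\tau$$
and
$$Z_n(\beta)=(1+O(\tau))\Big(\frac n{2\pi}\Big)^{d/2}A(y_\beta)\,e^{-n\Psi_\beta(y_\beta)}\int_{\mathbb R^d}e^{-nU_\beta(|x|^2)}dx .$$

**A correction.** Theorem 12 in the supplied version of [KM] gives a critical density proportional to $t^5e^{-3ct^2}$. This is incorrect: by Theorem 1(b), the limiting density of $|S_n|^2/n^{3/2}$ is proportional to $t^{1/2}e^{-9t^2/20}$. A factor $4$ is missing from their conditional second moment, and restoring it changes the exponent $5$ to $1/2$. I recall the correct law from the later literature and do not count it as new.

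## 3. The functions $J$ and $A$

The function $F(\zeta)=\Gamma(d/2)(2/\zeta)^{d/2-1}I_{d/2-1}(\zeta)$ is even and entire. We use two consequences of Hankel's expansions of Bessel functions [W, Ch. VII]. First,
$$|F(\zeta)|\le Ce^{\operatorname{Re}\zeta}(1+|\zeta|)^{-\alpha}\qquad(\operatorname{Re}\zeta\ge0). \tag{2}$$
Second, in $|\arg\zeta|\le\pi/4$, the function $e^{-\zeta}\zeta^\alpha F(\zeta)$ has an asymptotic power series in $1/\zeta$ with positive constant term. By Cauchy's estimates this series may be differentiated termwise on the real axis. Hence
$$e^{-k}F(k)=t^\alpha G(t),\qquad t=1/k,\qquad G\in C^\infty[0,1],\quad G>0. \tag{3}$$
In particular, $F(k)\asymp e^k(1+k)^{-\alpha}$ for $k\ge0$.

**Lemma 1.**

(i) The functions $J+\alpha\log(1-y)$ and $\log A+(\alpha+1)\log(1-y)$ belong to $C^\infty[0,1]$.

(ii) Near $0$, $J(y)=\frac d2y+ay^2+by^3+O(y^4)$. Also $(\log A)'(0)=d/2$.

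(iii) On $[0,1)$, $J''\asymp(1-y)^{-2}$ and $(\log A)'\asymp(1-y)^{-1}$.

(iv) For $\beta>d$, we have $s\asymp(1-y_\beta)/\sqrt n$, $L\asymp\sqrt n(\beta-d)$ and $\nu_0\asymp1$.

*Proof.* (i) The function $g$ is odd and analytic, and $g'>0$ because it is a variance. Thus $J$ and $A$ are even analytic functions of $r$, hence analytic in $y\in[0,1)$. By (3),
$$r=g(1/t)=1-\alpha t-t^2G'(t)/G(t),\qquad k^2g'(k)=-\frac{dr}{dt}\to\alpha\quad(t\to0). \tag{4}$$
So $t$ is a smooth function of $y$ up to $y=1$, and $t/(1-y)$ is smooth and positive there. Part (i) now follows from
$$J=-\alpha\log t-\alpha-tG'/G-\log G,\qquad A^2=t^{-(d+1)}r^{1-d}\,(-dr/dt)^{-1}.$$

(ii) Since $|\sigma|=1$, the function $\theta\mapsto F(|\theta|)$ equals its own Laplacian. Therefore
$$g'=1-g^2-(d-1)g/k. \tag{5}$$
Equivalently, $\kappa'\,(1-r^2-(d-1)r/\kappa)=1$. Comparing coefficients gives
$$\kappa(r)=d\,r+\frac{d^2}{d+2}r^3+\frac{d^3(d+8)}{(d+2)^2(d+4)}r^5+O(r^7).$$
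Now use $J'(y)=\kappa(r)/(2r)$ and the definition of $A$.

(iii) We first prove the known fact that $g''<0$ on $(0,\infty)$. By the last expansion, it holds for small $k>0$. Differentiating (5) gives
$$k^2g''=-2k^2gg'+(d-1)(g-kg').$$
At a positive zero of $g''$, it follows that $(k^2g'')'=-4kgg'-2k^2(g')^2<0$. This is impossible at the first such zero.

Thus $\kappa''>0$ on $(0,1)$, so $J''=(r\kappa'-\kappa)/(4r^3)>0$ there. Also $J''(0)=2a>0$. From
$$2\log A=\log\kappa'(\sqrt y)+(d-1)\log(2J')$$
we get $(\log A)'>0$ on $[0,1)$. By (i), $(1-y)^2J''\to\alpha$ and $(1-y)(\log A)'\to\alpha+1$ as $y\to1$. Compactness gives (iii).

(iv) Use (iii) and $\beta-d=2\int_0^{y_\beta}J''\asymp y_\beta/(1-y_\beta)$. ∎

## 4. A density expansion on the whole ball

Let $\sigma$ have the tilted law $\mu_k(d\sigma)=e^{k\sigma\cdot e_1}\mu(d\sigma)/F(k)$. Its mean is $g(k)e_1$. Its covariance is the Hessian of $\log F(|\theta|)$ at $ke_1$, namely
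$$\Sigma_k=\operatorname{diag}\big(g'(k),\,g(k)/k,\dots,g(k)/k\big).$$
Let $\xi=\Sigma_k^{-1/2}(\sigma-g(k)e_1)$, and let $\psi_k$ be its characteristic function.

**Lemma 2.** Each mixed moment of $\xi$ is analytic in $k\in\mathbb R$ and smooth in $t=1/k\in[0,1]$. In particular, it is bounded for $k\ge0$. Moreover,
$$|\psi_k(u)|\le C(1+|u|)^{-\alpha}\qquad(k\ge0,\ u\in\mathbb R^d). \tag{6}$$

*Proof.* Analyticity in $k$ is clear. For $k\ge1$ put $N=k(1-\sigma\cdot e_1)$. Then
$$\xi_1=-\frac{N-\mathbb EN}{\sqrt{k^2g'(k)}},\qquad \xi_\perp=\sqrt{\frac{N(2-tN)}{g(k)}}\;\omega,$$
where $\omega$ is uniform on $\mathbb S^{d-2}$ and independent of $N$. Moments of odd total degree in $\xi_\perp$ vanish. The others are polynomials in $t$, $1/g$, $(k^2g')^{-1/2}$ and the quantities
$$\mathbb EN^j=\frac{k^j(-\partial_k)^j(e^{-k}F)}{e^{-k}F}.$$
The operator $k^j\partial_k^j$ is a polynomial in $k\partial_k=-t\partial_t$. So all these functions are smooth in $t\in[0,1]$, by (3) and (4).

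To prove (6), put $\theta=\Sigma_k^{-1/2}u$. By analytic continuation, $|\psi_k(u)|=|F(\zeta)|/F(k)$, where
$$\zeta^2=(k+i\theta_1)^2-|\theta_\perp|^2,\qquad \zeta=\zeta_1+i\zeta_2,\quad\zeta_1\ge0 .$$
Real and imaginary parts give $\zeta_1^2-\zeta_2^2=k^2-|\theta|^2$ and $\zeta_1\zeta_2=k\theta_1$. Hence
$$k^2|\theta_\perp|^2=(k^2-\zeta_1^2)(k^2+\zeta_2^2). \tag{7}$$
It follows that $h:=k-\zeta_1\ge0$. (For $k=0$, $\zeta$ is purely imaginary.) By (2),
$$|\psi_k(u)|\le Ce^{-h}\Big(\frac{1+k}{1+|\zeta|}\Big)^\alpha. \tag{8}$$

If $k\le1$, then $|u|^2\le|\theta|^2\le1+|\zeta|^2$, and (6) follows.

If $k\ge1$, then $|\theta_1|\le|\zeta|$, and (7) gives $|\theta_\perp|^2/k\le2h(1+|\zeta|^2/k^2)$. By (4), $|u|^2\le C(\theta_1^2/k^2+|\theta_\perp|^2/k)$. Therefore
$$1+|u|\le C(1+h)(1+|\zeta|/k).$$
Since $k\le h+|\zeta|$, we also have
$$(1+k)(1+|\zeta|/k)\le1+h+3|\zeta|\le3(1+h)(1+|\zeta|).$$
Inserting both inequalities in (8) gives $(1+|u|)^\alpha|\psi_k(u)|\le Ce^{-h}(1+h)^{2\alpha}\le C$. ∎

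**Proposition 3.** Under the Gibbs measure, $M_n$ has density
$$\frac1{Z_n(\beta)}\Big(\frac n{2\pi}\Big)^{d/2}A(y)R_n(y)\,e^{-n\Psi_\beta(y)},\qquad y=|x|^2<1. \tag{9}$$
Here $R_n$ does not depend on $\beta$, and there are $\rho_j\in C^\infty[0,1]$ such that, for each $m\ge1$,
$$R_n(y)=1+\sum_{j=1}^{m-1}\rho_j(y)n^{-j}+O(n^{-m})\quad\text{uniformly in }y\in[0,1). \tag{10}$$

*Proof.* Since $5\alpha>d$, (6) shows that $\int|\psi_k|^5\le C$. So for $n\ge5$, $M_n$ has a continuous density under each $\mu_k^{\otimes n}$. Call it $p_n$ when $k=0$.

By rotation invariance take $x=re_1$, and let $k=\kappa(r)$. The density of $M_n$ at $x$ under $\mu_k^{\otimes n}$ is $p_n(x)e^{nJ(y)}$. Fourier inversion for $\sqrt n\,\Sigma_k^{-1/2}(M_n-x)$, together with $\det\Sigma_k^{-1/2}=A(y)$, gives
$$p_n(x)e^{nJ(y)}=\Big(\frac n{2\pi}\Big)^{d/2}A(y)R_n(y),\qquad R_n(y):=(2\pi)^{-d/2}\int\psi_k(u/\sqrt n)^n\,du .$$
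Multiplying $p_n$ by the Gibbs weight gives (9).

By the moment bounds there is $\varepsilon>0$, independent of $k$, such that on $|u|\le\varepsilon$ we have $|\psi_k(u)|\le e^{-|u|^2/4}$, and each derivative of $\log\psi_k$ is uniformly bounded there.

By (6), there is $j_0$ such that $|\psi_k(u)|\le1/2$ for $|u|\ge2^{j_0}\varepsilon$. Every characteristic function satisfies $1-|\psi(2u)|^2\le4(1-|\psi(u)|^2)$. Iterating this $j_0$ times shows that $|\psi_k(u)|\le1-c$ for all $|u|\ge\varepsilon$ and all $k$. Thus the region $|u|>\log n$ contributes at most
$$\int_{|u|>\log n}e^{-|u|^2/4}du+Cn^{d/2}(1-c)^{n-5}=O(n^{-m})$$
to $R_n$.

For $|u|\le\log n$, Taylor's theorem gives
$$n\log\psi_k(u/\sqrt n)=-\frac{|u|^2}2+\sum_{j=1}^{2m-1}n^{-j/2}\,\frac{i^{j+2}\operatorname{cum}_{j+2}(u\cdot\xi)}{(j+2)!}+O(n^{-m}|u|^{2m+2}),$$
where $\operatorname{cum}_j$ denotes the $j$th cumulant. Exponentiating,
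$$\psi_k(u/\sqrt n)^n=e^{-|u|^2/2}\Big(1+\sum_{j=1}^{2m-1}n^{-j/2}H_j(iu)+O\big(n^{-m}(1+|u|)^C\big)\Big).$$
Here $H_j$ is a real polynomial with the parity of $j$, and its coefficients are polynomials in the moments of $\xi$. The odd terms integrate to zero. This proves (10) with $\rho_j=\int H_{2j}(iu)\gamma_d(u)\,du$.

By Lemma 2 and (4), $\rho_j$ is smooth on $(0,1]$. Replacing $k$ by $-k$ reflects $\xi_1$ and leaves $\rho_j$ unchanged. So $\rho_j$ is an even analytic function of $r$, and is therefore smooth at $y=0$ as well. ∎

## 5. Uniform Laplace estimates

### Two elementary lemmas

**Lemma 4.** Fix $m\ge2$ and $\ell\ge0$. Consider a family of triples $(\eta,q,\tilde f)$, where $\eta>0$, $q$ is a probability density and $\tilde f\ge0$. Assume the following, uniformly over the family.

1. $q(z)+\tilde f(z)\le Ce^{-(\ell+1)|z|}$ for all $z$.
2. For $|z|\le\log^2\eta$ we have $\tilde f=qe^E$, where, on $\{q>0\}$,
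$$E=\sum_{j=1}^{m-1}\eta^jQ_j+O\big(\eta^m(1+|z|)^C\big)$$
and the $Q_j$ are polynomials with bounded degrees and coefficients.

Then, for $\eta$ below a positive constant, $\int\tilde f=1+O(\eta)$ and $f=\tilde f/\int\tilde f$ satisfies (1). The polynomial $P_j$ is determined by $q,Q_1,\dots,Q_j$ and has bounded degree and coefficients. Moreover, $\int qP_j=0$ and $P_1=Q_1-\int qQ_1$.

*Proof.* Define polynomials $\tilde Q_j$ by the formal identity $\exp(\sum\eta^jQ_j)=1+\sum\eta^j\tilde Q_j$. On $|z|\le\log^2\eta$, every term of $E$ tends to zero uniformly as $\eta\to0$. So there
$$e^E=1+\sum_{j<m}\eta^j\tilde Q_j+O\big(\eta^m(1+|z|)^{C'}\big).$$
By assumption 1, the integral of $e^{\ell|z|}(1+|z|)^{C'}(q+\tilde f)$ over the complement is $O(\eta^m)$. Hence
$$\Big\|\tilde f-q\Big(1+\sum_{j<m}\eta^j\tilde Q_j\Big)\Big\|_\ell=O(\eta^m).$$
Integrate this estimate and divide by $\int\tilde f$. The $P_j$ are the coefficients of the formal quotient $(1+\sum\eta^j\tilde Q_j)/(1+\sum\eta^j\int q\tilde Q_j)$, and they have the stated properties. ∎

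For a polynomial $P$, let $[P]$ be the largest absolute value of its coefficients.

**Lemma 5.** Let $\Delta$ be admissible, and let $q\ge c$ on a fixed ball $\mathcal B$. Suppose that $\int h=0$, $\|h\|_\ell<\infty$, and $h=qP+e$ on $\mathcal B$, with $\deg P\le6$. Then
$$\|h\|_{\mathcal H}\ge c'[P]-C\int_{\mathcal B}|e|.$$

*Proof.* Fix a nonzero $\chi\ge0$ in $C_c^\infty(\mathcal B)$. Equivalence of norms in finite dimension, and (A2) applied to $\chi$ times each monomial, give
$$c[P]^2\le\int\chi P^2q=\int\chi P(h-e)\le C[P]\Big(\|h\|_{\mathcal H}+\int_{\mathcal B}|e|\Big).\qquad∎$$

### Expansion about an arbitrary point

For $y_0,y\in[0,1)$ put $v=(y-y_0)/(1-y_0)$, so that $v<1$. Define
$$D(y)=\log\frac{A(y)R_n(y)}{A(y_0)R_n(y_0)}-n\Big[J(y)-\sum_{i=0}^2\frac{J^{(i)}(y_0)}{i!}(y-y_0)^i\Big].$$
By (9), the density of $M_n$ is proportional to
$$\exp\Big(-n\Psi_\beta'(y_0)(y-y_0)-\tfrac n2J''(y_0)(y-y_0)^2\Big)\,e^{D(y)}. \tag{11}$$
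We set $e^{D(y)}=0$ for $y\notin[0,1)$.

*Local estimate.* By Lemma 1(i), $|J^{(i)}|+|(\log A)^{(i)}|\le C_i(1-y)^{-i}$ for $i\ge1$. By (10), $\log R_n$ has a uniform expansion in $1/n$ with coefficients in $C^\infty[0,1]$. So for $m\ge1$ and $|v|\le1/2$, Taylor's theorem gives
$$D=n\sum_{i=3}^{m+1}c_iv^i+\sum_{i=1}^{m-1}\sum_{j=0}^{m-1}c_{ij}v^in^{-j}+O\big(n|v|^{m+2}+|v|^m+n^{-m}\big). \tag{12}$$
The coefficients depend only on $y_0$ and are bounded, and the error is uniform in $y_0$. In particular,
$$c_3=-\tfrac16(1-y_0)^3J'''(y_0),\qquad c_{10}=(1-y_0)(\log A)'(y_0).$$

*Global estimate.* Let $B(v)=-\log(1-v)-v$, which satisfies $B(v)\ge v^2/(2(1+|v|))$. Integrating $J''\ge c(1-y)^{-2}$ twice gives
$$J(y)-J(y_0)-J'(y_0)(y-y_0)\ge cB(v).$$
Also $R_n\asymp1$, and $A(y)/A(y_0)\le C(1-v)^{-\alpha-1}\le C'e^{(\alpha+1)B(v)}$. Hence, for $n\ge n_0$ and all $y_0,y\in[0,1)$,
$$e^{-\frac n2J''(y_0)(y-y_0)^2}\,e^{D(y)}\le C\exp\Big(-\frac{c\,nv^2}{1+|v|}\Big). \tag{13}$$

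### Five applications of Lemma 4

Write $\delta=d-\beta$. In each case below, (11) shows that $\tilde f$ is proportional to the density of the stated variable.

Assumption 1 of Lemma 4 will come from (13). For assumption 2, note that $|v|\le1/2$ when $|z|\le\log^2\eta$ and $\eta$ is small. We can therefore substitute into (12) and collect powers of $\eta$.

**Case A: $M_n/\sqrt\tau$, for $\beta\le d$.** Take $y_0=0$, $\eta=\tau$ and $v=\tau|z|^2$. Put $\vartheta=\sqrt n\,\tau\in(0,1]$, so that $n\tau\delta=1-\vartheta$. Let
$$q\propto\exp\big(-(1-\vartheta)|z|^2/2-a\vartheta^2|z|^4\big),\qquad\tilde f=qe^D.$$
The normalizing constant of $q$ is $\asymp1$, and $q\ge c$ on the unit ball. Since $\max(\vartheta,1-\vartheta)\ge1/2$, (13) gives $q+\tilde f\le Ce^{-c|z|^2}$. Further,
$$nv^i=\eta^{i-2}\vartheta^2|z|^{2i},\qquad n^{-1}=\eta\,(n\tau)^{-1},\qquad (n\tau)^{-1}\le d+1.$$
Lemma 4 applies with $Q_1=\frac d2|z|^2-b\vartheta^2|z|^6$.

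**Case B: $W_n$, for $\beta<d$.** Take $y_0=0$, $\eta=1/(n\delta^2)$ and $v=\delta\eta|z|^2$. Let $q=\gamma_d$ and $\tilde f=q\,e^{-a\eta|z|^4+D}$. By (13), $\tilde f\le Cq$. Further,
$$nv^i=\eta^{i-1}\delta^{i-2}|z|^{2i},\qquad n^{-1}=\delta^2\eta,\qquad\delta\le d.$$
Lemma 4 applies with $Q_1=\frac{d\delta}2|z|^2-a|z|^4$.

**Case C: $X_n$, for $\beta=d+\lambda/\sqrt n$ with $|\lambda|\le K$.** Take $y_0=0$, $\eta=n^{-1/2}$ and $v=\eta|z|^2$. Let $q=q_\lambda$ and $\tilde f=qe^D$. By (13), $\tilde f\le Ce^{K|z|^2/2-c|z|^4}$. Since $nv^i=\eta^{i-2}|z|^{2i}$, Lemma 4 applies with $Q_1=\frac d2|z|^2-b|z|^6$.

**Case D: $V_n$, for $\beta>d$, compared with the quartic law.** Take $y_0=y_\beta$, $y=y_\beta+sz$ and $\eta=n^{-1/2}$. Then $v=\varsigma\eta z$, where
$$\varsigma=\big((1-y_\beta)^2J''(y_\beta)\big)^{-1/2}\asymp1.$$
Passing from $x$ to $y=|x|^2$ contributes a factor $y^{d/2-1}$. Accordingly, let
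$$q\propto\Big(\frac{z+L}{1+L}\Big)^{d/2-1}e^{-z^2/2}\,\mathbf 1_{z>-L},\qquad\tilde f=qe^D.$$
The fraction is at most $1+|z|$, and is at least $1$ for $z\ge1$. So the normalizing constant is $\asymp1$ uniformly in $L>0$, and $q\ge c$ on $[1,2]$. By (13),
$$q+\tilde f\le C(1+|z|)^{d/2-1}\exp\big(-c\min\{z^2,\sqrt n|z|\}\big). \tag{14}$$
This gives assumption 1 for $n\ge n_0(\ell)$. Since $nv^i=\eta^{i-2}(\varsigma z)^i$, Lemma 4 applies with $Q_1=\nu_0z-\nu_3z^3$.

**Case E: $V_n$, for $\beta>d$, compared with the Gaussian.** Keep $y_0$ and $v$ from Case D, but take $\eta=\beta/(\sqrt n(\beta-d))$. Let
$$q=\gamma_1,\qquad\tilde f=q\,(1+z/L)^{d/2-1}e^D\,\mathbf 1_{z>-L}.$$
By Lemma 1(iv),
$$\eta\asymp n^{-1/2}+L^{-1}. \tag{15}$$
The ratios $n^{-1/2}/\eta$ and $L^{-1}/\eta$ are bounded and depend only on $\beta$. For small $\eta$ we have $L\ge1$, so (14) holds again. Also $|z|\le L/2$ when $|z|\le\log^2\eta$. Expand $\log(1+z/L)$ together with (12). Lemma 4 then applies with
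$$\eta Q_1=n^{-1/2}(\nu_0z-\nu_3z^3)+\frac{d-2}{2L}z=n^{-1/2}(\nu_1z-\nu_3z^3). \tag{16}$$

In Cases A, C and D, $\eta\le n^{-1/2}$, so the smallness condition holds for all $n\ge n_0$. Since $W_n=\sqrt{1-\vartheta}\,M_n/\sqrt\tau$, Cases A and D also give
$$\sup_{\beta<d}\mathbb Ee^{\ell|W_n|}\le C,\qquad\sup_{\beta>d}\mathbb Ee^{\ell|V_n|}\le C. \tag{17}$$

## 6. Proofs of the theorems

### Proof of Theorem 2

(i) For small $\eta$, this is Cases B, C and E. In those cases $q$ and the $Q_j$ depend only on $\beta$ or $\lambda$, so the same is true of the $P_j$. When $\eta$ is bounded below, (1) follows from (17) by enlarging $C$.

(ii) Apply (A1) and the triangle inequality to (1) with $m=2$. The polynomial $P_1$ is nonzero because $a$, $b$ and $\nu_1$ are positive. Hence $\|qP_1\|_{\mathcal H}>0$ by Lemma 5.

(iii) Let $p'=2,4,2$ in regimes (a), (b), (c), respectively. In regime (c) restrict throughout to $z\ge0$, so that $0\le v<1$ on the support of $f$.

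By (13), $f+q\le Ce^{-c|z|^{p'}}$. Also $\mathbb P(T_\infty>t)\ge ce^{-Ct^{p'}}$. So there is a constant $K_1$ such that, for all $t\ge0$,
$$\int_{|z|>K_1(1+t)}(1+|z|^p)(f+q)\le Ce^{-t}\,\mathbb P(T_\infty>t). \tag{18}$$

Let $t_*=\eta^{-1/p}$, and consider the region $|z|\le K_1(1+t_*)$. For small $\eta$ we have $|v|\le1/2$ there, and also $|z|\le L/2$ in regime (c). By (12) with $m=1$,
$$\log(\tilde f/q)=O\big(\eta(1+|z|^p)\big)=O(1)$$
on this region. Since $\int\tilde f=1+O(\eta)$, it follows that $f/q=1+O(\eta(1+|z|^p))$ there. Using (18) at $t_*$ for the complement, we get, for $0\le t\le t_*$,
$$|\mathbb P(T>t)-\mathbb P(T_\infty>t)|\le C\eta\,\mathbb E[1+T_\infty^p;\,T_\infty>t]+Ce^{-t_*}\mathbb P(T_\infty>t_*).$$
By (18) at $t$, the expectation is at most $C(1+t^p)\mathbb P(T_\infty>t)$. Finally, $e^{-t_*}\le C\eta$. ∎

### Proof of Theorem 1

We leave the case $d=2$ of part (c) to the end.

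*Small $\eta$.* We have $[P_1]\ge c$ in each regime:

* in (a), the coefficient of $z_1^4$ is $-a$;
* in (b), the coefficient of $z_1^2$ is $d/2$;
* in (c), the coefficient of $z$ is at least $c$, by (15), (16), $\nu_0\asymp1$ and $d\ge3$.

Lemma 5 and (1) with $m=2$ give $\Delta\ge c\eta-C\eta^2$, while (A1) gives $\Delta\le C\eta$ for $\eta\le1$. Thus $\Delta\asymp\eta$ for $\eta\le\eta_1$, where $\eta_1>0$ is a constant. This proves (b).

*The range $\eta>\eta_1$.* It remains to show $\Delta\asymp1$ in (a) and (c). The upper bound follows from (17) and (A1).

In (c), (15) implies that $L\le L_0$ for a constant $L_0$, once $n\ge n_0$. Thus $V_n\ge-L_0$ almost surely. Apply (A2) to a fixed nonnegative bump function supported in $(-\infty,-L_0)$. This gives $\Delta\ge c$.

In (a), suppose the lower bound fails. Then there is a sequence of pairs $(n,\beta)$ with $n\to\infty$, $\eta>\eta_1$ and $\Delta\to0$. The numbers $\lambda_n=\sqrt n(\beta-d)$ are bounded, so we may assume $\lambda_n\to\lambda\le0$. By Case C,
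$$W_n=\sqrt{|\lambda_n|}\,X_n\ \Longrightarrow\ \sqrt{|\lambda|}\,X^{(\lambda)}.$$
This limit is either a point mass or has a nonzero quartic term in its log-density. But (A2) and $\Delta\to0$ force it to be standard Gaussian, a contradiction.

*The case $d=2$ of (c).* Use Case D, in which $\eta=n^{-1/2}$ and $q=\gamma_1\mathbf 1_{z>-L}/\Phi(L)$. Then $\|f-q\|_0\le C\eta$ and $\|q-\gamma_1\|_0=2\Phi(-L)$. This gives the upper bound.

If $L\le1$, the bump function argument gives $\Delta\ge c$. If $L>1$, then on $[-1,1]$,
$$f-\gamma_1=\gamma_1P+e,\qquad P=\frac{1+\eta P_1}{\Phi(L)}-1,\qquad\int_{-1}^1|e|\le C\eta^2,$$
with $P_1$ taken from Case D. The linear coefficient of $P$ is at least $\eta\nu_0\ge c\eta$, and its constant term is at least $\Phi(-L)-C\eta$. Together these give $[P]\ge c(\eta+\Phi(-L))$. Lemma 5 now gives the lower bound. ∎

### Proof of Theorem 3

Use Case A for $\beta\le d$ and Case D for $\beta>d$. In both cases $\eta=\tau$, and $q$ is the density of the corresponding transform of $Y_{n,\beta}$.

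Total variation is unchanged by invertible affine maps. For two rotation-invariant laws it is also unchanged by passing to the squared length. Therefore
$$\Delta_{TV}(M_n,Y_{n,\beta})=\tfrac12\|f-q\|_0=\tfrac\tau2\|qP_1\|_0+O(\tau^2).$$
In Case A, $[P_1]\ge d/2$. In Case D, $[P_1]\ge\nu_0\ge c$. In both cases $q\ge c$ on a fixed ball, so Lemma 5 and the coefficient bounds give $\|qP_1\|_0\asymp1$. This proves the first assertion.

Finally, integrating (9) gives
$$Z_n(\beta)=\Big(\frac n{2\pi}\Big)^{d/2}A(y_\beta)R_n(y_\beta)\,e^{-n\Psi_\beta(y_\beta)}\Big(\int_{\mathbb R^d}e^{-nU_\beta(|x|^2)}dx\Big)\int\tilde f .$$
Here $\int\tilde f=1+O(\tau)$ and $R_n(y_\beta)=1+O(1/n)=1+O(\tau)$. ∎
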